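\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath, amssymb, mathrsfs}
\usepackage[utf8]{inputenc}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\En}{{\mathscr E}}
\newcommand{\Res}{{\mathscr R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Jammed Wires and the Complex Hopf Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how the least bending energy of a self-avoiding wire of
finite thickness grows as its length $L$ approaches the length $L_c$
that fills a convex plane container. The energy is proved to scale as
$(L_c-L)^{-1}$ in every container except disks and stadiums, where it
grows logarithmically. For the disk the exact amplitude of the
logarithm is obtained. The lower bounds hold for all configurations,
and follow from an approximate complex Hopf equation obeyed by the
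coarse-grained direction of the wire.
\end{abstract}

\maketitle

{\it \bf Introduction ---} A wire pushed into a flat cavity is a
simple model for the packing of slender bodies, with morphologies that
range from spirals to cascades of loops \cite{experiments,Boue}. A
basic question is how the elastic energy $E$ grows as the length $L$
nears the largest one that the cavity can take. Carneiro da Cunha
\cite{Cunha} wrote the problem in terms of the Schwarz function of the
wire and, from an analogy with Liouville theory, predicted
$E\propto|L_{\rm crit}-L|^{-7/10}$. Calculations that assume a spiral
or a spool give a logarithm instead \cite{Boue,Purohit}, and mean field
theory also predicts a jamming transition \cite{Katzav}. None of these
arguments bounds the energy of an arbitrary configuration from below.

The rigorous results we know of concern zero thickness, for which
there is no maximal length. Wojtowytsch \cite{Woj} showed that the
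least squared-curvature integral of a long closed wire in the unit disk
is $L+O(\sqrt L)$. Mugnai \cite{Mugnai} recently sharpened this to
$L+c_1L^{4/9}+O(L^{1/3})$, leaving aside the dense regime in which
excluded volume dominates. A dense packing resembles a stripe pattern.
For continuum models of stripes it is known that only special domains
can be filled without line defects \cite{JOP,PV}, and the cost of
defects is measured by conservation laws called entropies
\cite{entropies}. Goldman, Merlet, Pegon and Serfaty \cite{GMPS}
extended these tools to unoriented stripes. They do not apply directly
to a wire, whose energy controls the change of direction along each
strand but not from one strand to the next.

In this letter we bridge that gap and prove the jamming law for a wire
of finite thickness in every convex container. The exponent is $-1$,
except for disks and stadiums, where the law is logarithmic. It is
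never $-7/10$. For the disk, the geometry of \cite{Cunha}, we show that
the spiral has the least energy to leading order.

{\it \bf The set up ---} Let the container $D$ be a compact convex
region of the complex plane, with area $|D|$ and perimeter $P$. Its
inradius is our unit of length. We call $D$ a {\it stadium} if it is
the set of points within unit distance of a segment. The disk is the
stadium whose segment is a point.

A {\it wire} of thickness $t$ is an open or closed curve $z(\ell)$,
parametrized by length, with $\dot z=e^{i\theta}$, $\theta$ Lipschitz
and curvature $k=\dot\theta$ obeying $|k|\le2/t$. Self-avoidance means
that the map
\be
(\ell,y)\mapsto z(\ell)+iy\dot z(\ell),\qquad |y|<t/2,
\label{tube}
\ee
is one to one. Confinement means that its image, the {\it tube}, lies
in $D$. The Jacobian of (\ref{tube}) is $1-ky$, so a portion of length
$\ell$ covers an area $t\ell$. Hence $L\le L_c=|D|/t$. With $\alpha$
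the bending rigidity, we define the empty area and the reduced energy
by
\be
V=t(L_c-L),\qquad \En=t\int k^2d\ell=\frac{2t}{\alpha}E .
\ee
Let $\En_*$ be the infimum of $\En$ at given $t$ and $L$. It may be
taken over wires with free ends, over closed wires or, in the disk,
over wires injected radially at the two ends of a diameter. Positive
constants $c,C$ depend only on $D$ unless stated otherwise.

We shall prove the following. {\it There is $V_0(D)>0$ such that, for
$16Pt\le V\le V_0$ and each of the end conditions above,}
\be
\frac cV\le\En_*\le\frac CV
\label{power}
\ee
{\it if $D$ is not a stadium, whereas for a stadium}
\be
(\pi-o(1))\log\frac1V\le\En_*\le2\pi\log\frac1V+C,
\label{log}
\ee
{\it with $o(1)\to0$ as $V\to0$, uniformly in $t$. For the disk,
moreover,}
\be
\En_*\le\pi\log\frac1V+C .
\label{disk}
\ee
The range of validity runs from a fixed packing fraction up to
$L=L_c-16P$. In particular the true maximal length of a thin wire is
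within $16P$ of $L_c$. In physical terms the results read
\be
E\asymp\frac{\alpha}{t^2(L_c-L)},\qquad
E_{\rm disk}\sim\frac{\pi\alpha}{2t}\log\frac{L_c}{L_c-L}.
\ee

For the lower bounds we take any wire in $D$ and replace the wall by
more wire. Let $D_s$ be the set of points within distance $s$ of $D$.
Add the closed wires $\partial D_{(j+1/2)t}$ for all integers $j$ with
$V/t\le j\le3/t$. Their tubes are disjoint and cover
$D_3\setminus D_{2V}$ up to a null set, so the empty area in $D_3$ is
at most $CV$. The $j$th wire is convex, with total curvature $2\pi$ and
$k\le1/(jt)$. If $D$ is a stadium, also $k\le1$. The energy of this
{\it collar} therefore satisfies
\be
\En_{\rm out}\le C\log\frac1V,\qquad
\En_{\rm out}\le6\pi\ \text{ for a stadium}.
\label{collar}
\ee
Let $T$ be the union of all the tubes. Until we reach the upper bounds,
integrals in $d\ell$ include the collar. By comparing areas, in any
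disk $B_r$ of radius $r\ge t$,
\be
t\int_{B_r}d\ell\le Cr^2 .
\label{area}
\ee

{\it \bf The Schwarz function and the Hopf equation ---} The derivative
of the Schwarz function along a curve is $S'=d\bar z/dz=e^{-2i\theta}$
\cite{Davis}. It is the basic variable of \cite{Cunha}, and it does not
depend on the orientation of the curve. We shall average it instead of
continuing it analytically. Set $Q=-1/S'=-e^{2i\theta}$ on each cross
section of $T$, and $Q=0$ off $T$. Fix a smooth radial $\psi\ge0$ of
unit integral, supported in the unit disk. For
$t\le\epsilon\le10^{-4}$ define
\be
u=Q*\epsilon^{-2}\psi(\cdot/\epsilon),\qquad
\Res=\bar\partial u+u\,\partial u .
\ee
Then $|u|\le1$ and $|\nabla u|\le C/\epsilon$. The equation $\Res=0$ is
the complex Hopf, or inviscid Burgers, equation. For $|u|=1$ it says
that the layers are parallel, and it is equivalent to the vanishing of
the unoriented curl of \cite{GMPS}. The aim of this section is the
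estimate
\be
\begin{gathered}
\int_{D_2}\left[|\nabla u|^2+\frac{1-|u|^2+|Q-u|^2}{\epsilon^2}
+\frac{|\Res|}{\epsilon}\right]dA\le CG,\\
G=1+\En+\En_{\rm out}+V/\epsilon^2 .
\end{gathered}
\label{master}
\ee

Take any point as the origin and rescale so that $\epsilon=1$ and
$t\le1$. With $B_r$ centered at the origin and $B=B_{1010}$, define the
local cost
\be
\omega=t\int_Bk^2d\ell+|B\setminus T|+\#\{\text{wire ends in }B\}.
\ee
We first show that self-avoidance aligns the strands: {\it if
$\omega<1$ then, after a rotation,}
\be
t\int_{B_2}\sin^2\theta\,d\ell\le C\omega .
\label{align}
\ee

Call a point $z(\ell)\in B_5$ {\it good} if $\int|k|\le10^{-3}$ on the
arc $[\ell-10^3,\ell+10^3]$, and {\it bad} otherwise. This arc exists
because $B$ contains no end. On the arc of a bad point $\int k^2\ge c$,
so by Fubini's theorem the bad points have total length at most
$C\omega/t$. If $B_2$ contains no good point, this proves
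(\ref{align}).

The arc of a good point stays within unit distance of its tangent
segment, which has half-length $10^3$ and is centered in $B_5$. If two
such segments made an angle greater than $1/20$, the arcs would cross
transversally. We can therefore choose axes in which every good arc has
slope below $1/10$ and contains a graph over $|x|\le3$. Two such graphs
are equal or disjoint. Let $g_1<\dots<g_N$ be those with $|g(0)|\le3$.
They contain all the good points of $B_2$, and $Nt\le C$ by
(\ref{area}). The oscillations $\delta_i$ of the slopes $g_i'$ obey
$t\sum\delta_i^2\le C\omega$, by the Cauchy--Schwarz inequality.

The number $p_i=\frac3{16}\int_{-2}^2xg_i\,dx$ is a weighted mean of
$g_i'$. By (\ref{tube}), for $|x|\le2$ the tube around $g_i$ is a band
whose edges have heights
$g_i(x)\pm\frac t2(1+p_i^2)^{1/2}+O(t\delta_i)$. If $\gamma_i(x)\ge0$
is the vertical gap between consecutive bands, then
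\be
g_{i+1}-g_i=\text{const}+\gamma_i+O(t\delta_i+t\delta_{i+1}).
\label{gap}
\ee
The gaps lie in $B_4$. A point of a gap is thus either empty or on the
cross section of a point of $B_5$ with $|x|<3$. That point cannot be
good. Indeed its graph would not be one of the $g_i$, so it would lie
above $g_N$ or below $g_1$, and the cross section would cut one of
these two curves. It follows that $\sum\int\gamma_i\,dx\le C\omega$.
Now multiply (\ref{gap}) by $x$ and integrate, which removes the
constant:
\be
\sum_i|p_{i+1}-p_i|\le C\omega+Ct\sum_i\delta_i\le C\sqrt\omega .
\ee
Hence $t\sum\int(g_i'-p_1)^2dx\le Ct\sum(\delta_i^2+\omega)\le
C\omega$. Rotating the slope $p_1$ to zero and adding the bad points
gives (\ref{align}).

Still assuming $\omega<1$, let $\sigma=\sin^2\theta$ on $T$ and
$\sigma=1$ off $T$. Then $\int_{B_{3/2}}\sigma\,dA\le C\omega$ by
(\ref{align}), while
\be
|Q+1|^2\le4\sigma,\qquad 0\le\re(Q+1)\le2\sigma .
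\ee
On $B_{1/2}$, therefore, $u+1$ and $\nabla u$ are $O(\sqrt\omega)$ and
their real parts are $O(\omega)$. In particular
$1-|u|^2\le2\re(1+u)\le C\omega$. In terms of the Cartesian derivatives
$\partial_1,\partial_2$,
\be
\Res=i\partial_2u+(u+1)\partial u=-\partial_2\im u+O(\omega).
\ee
At the origin $\partial_2\im u=\int_T\sin2\theta\,\partial_2\psi\,dA$.
To bound this, integrate the total derivative
$\partial_\ell[\psi(z+iy\dot z)\cos\theta]$ over $\ell$ and $y$. There
are no end terms, so
\be
\begin{split}
\frac12\int_T\sin2\theta\,\partial_2\psi\,dA
={}&\iint\psi\,k\sin\theta\,d\ell\,dy\\
&-\int(1-\sigma)\,\partial_1\psi\,dA .
\end{split}
\ee
The first term on the right is $O(\omega)$ by Cauchy--Schwarz and
(\ref{align}). So is the second, since $\int\partial_1\psi\,dA=0$. We
conclude that, at the origin,
\be
|\nabla u|^2+1-|u|^2+|\Res|+\int_{B_{1/2}}|Q-u|^2dA\le C\omega .
\ee
For $\omega\ge1$ this holds trivially, the left side being bounded.
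Finally we restore $\epsilon$ and integrate over the position of the
origin in $D_{2+\epsilon}$. Since $\int\omega\,dA\le C\epsilon^2G$,
this proves (\ref{master}).

{\it \bf The power law ---} The characteristics of the Hopf equation
are labelled by $u$ and $w=z-u\bar z$. For integers $m\ge1$ and
$j\ge0$ one has the identity
\be
d(w^mu^jdu)=m\,w^{m-1}u^j\,\Res\;dz\wedge d\bar z .
\label{forms}
\ee
For $m=1$ these conservation laws correspond to the even trigonometric
entropies of \cite{GMPS}. We shall need $m=2$ as well.

Let $h(\vartheta)=\max_D\re(ze^{-i\vartheta})$ be the support function
of $D$. It satisfies $h+h''\ge0$ as a measure \cite{Schneider}. We
choose the origin so that $h$ has no first harmonic. Near
$\partial D_1$ the collar gives $Q=e^{2i\vartheta}$, where
$e^{i\vartheta}$ is the outward normal. This is a Lipschitz function of
position, so there $u=Q+O(\epsilon)$ and $|\nabla u|\le C$. After an
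integration by parts we may thus replace $u$ by $Q$ in
$\oint_{\partial D_1}w^mu^jdu$, with an error $O(\epsilon)$. On
straight parts of $\partial D_1$ we have $dQ=0$. On the rest
$z=(h+1+ih')e^{i\vartheta}$, so that $z-Q\bar z=2ih'e^{i\vartheta}$.
The contour integral is then $(2i)^{m+1}I_{mj}+O(\epsilon)$, where
\be
I_{mj}=\int_0^{2\pi}h'(\vartheta)^m\,e^{i(m+2j+2)\vartheta}\,d\vartheta
\ee
depends only on the container. Stokes' theorem, (\ref{forms}) and
(\ref{master}) give
\be
|I_{mj}|\le C_{mj}\left(\epsilon\En+\epsilon\log\frac1V
+\frac V\epsilon\right).
\label{obstruction}
\ee
Suppose that some $I_{mj}\ne0$. Take $\epsilon=\mu V$, with $\mu\ge1$
fixed so that $C_{mj}/\mu\le|I_{mj}|/3$. For small $V$ the logarithmic
term also contributes less than $|I_{mj}|/3$. What remains is
$\En\ge c/V$.

It remains to find the containers for which all $I_{1j}$ and $I_{2j}$
vanish. The first condition removes the remaining odd harmonics of $h$,
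which is then $\pi$-periodic. The second leaves only the harmonics $0$
and $\pm2$ in $h'^2$. After a rotation,
\be
h'^2=a_0^2+a^2\sin^2\vartheta,\qquad a_0,a\ge0 .
\ee
Because $h+h''\ge0$, the function $h'$ can only jump upwards, so it can
go from positive to negative values only through zero. It is periodic
with zero mean, and this forces $a_0=0$. If $a>0$, then on $(0,\pi)$
the sign in $h'=\pm a\sin\vartheta$ can only change from minus to plus,
and $h(\pi)=h(0)$ places the change at $\pi/2$. In all cases
$h=\text{const}+a|\cos\vartheta|$, so $D$ is a stadium. This proves the
lower bound in (\ref{power}).

{\it \bf Vortices and the logarithmic law ---} Let now $D$ be a
stadium, and put $\epsilon=\sqrt V$ and $\Lambda=\log(1/\epsilon)$. We
must show that $\En\ge(2\pi-o(1))\Lambda$. We may assume
$\En\le2\pi\Lambda$, so that $G\le C\Lambda$. The usual
Ginzburg--Landau estimate does not give the amplitude, both because the
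constant in (\ref{master}) is not sharp and because that estimate is
halved when the central defect splits in two. We need instead a bound
on $\En$ itself that is linear in the topological charge.

Fix $\eta\in(0,1)$ and an integer $J\ge1$. In this section constants
may depend on both, and $\epsilon$ is sufficiently small. In the collar
$Q$ has gradient $O(1/s)$ at distance $s$ from $D$, so the points of
$D_2$ where $|u|\le1/2$ lie in $D_{C\epsilon}$. Each is the center of a
disk of radius $c\epsilon$ on which $1-|u|^2\ge1/4$. By (\ref{master})
they can be covered by $C\Lambda$ disks of radius $\epsilon$.

We use the ball construction of Sandier and Jerrard \cite{balls}. It
states that if a smooth field $v$ of unit modulus is defined outside
finitely many closed disks of total radius $\rho_0$, then for any
$\rho>\rho_0$ these can be covered by disjoint closed disks of total
radius $\rho$ such that
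\be
\int|\nabla v|^2dA\ge2\pi\sum_i|q_i|\log\frac\rho{\rho_0},
\ee
provided the new disks stay inside the domain. Here $q_i$ is the
winding number of $v$ around the $i$th new disk. We take $v=u/|u|$ and
$\rho=\epsilon^{1-\eta}$, and find $\sum|q_i|\le N$, with $N$ depending
only on $D$ and $\eta$. The collar fixes $\sum q_i=2$. The centers of
the disks with $q_i\ne0$ will be called {\it vortices}.

Consider an annulus $r_1<r<r_2$ centered at a vortex, with
$z=re^{i\varphi}$ and $\Lambda\rho\le r_1<r_2\le1$. Suppose that it
contains no vortex and surrounds a total charge $q$. With
$\lambda=\log(r_2/r_1)$, we claim that
\be
t\int_{r_1<r<r_2}k^2d\ell\ge
\Big(1+\frac1{2J}\Big)\pi q\lambda-\frac{\pi\lambda}J-C .
\label{annulus}
\ee
We may assume $r_2>4r_1$. Take a smooth cutoff $0\le\chi(r)\le1$,
supported in the annulus and equal to one on $[2r_1,r_2/2]$, with
$|\chi'|\le C/r$. Note that $\int|\chi'|r^{-1}dA\le C$.

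The first step is to compute the circulation of $u$, as in \cite{JS}.
Let $\tilde u=u/\max(|u|,\frac12)$. The circulation
$\oint\im(\bar{\tilde u}\,d\tilde u)$ on the circle of radius $r$ is
twice the integral of $\det\nabla\tilde u$ inside it, and so is
$O(\Lambda)$. It equals $2\pi q$ if the circle misses the disks, which
excludes a set of radii of measure at most $2\rho$. The currents
$\im(\bar u\nabla u)$ and $\im(\bar{\tilde u}\nabla\tilde u)$ differ by
at most $C(1-|u|^2)/\epsilon$, whose integral is $O(\epsilon\Lambda)$.
Since $r_1\ge\Lambda\rho$,
\be
\int\chi\,\frac{dr}r\oint\im(\bar u\,du)=2\pi q\lambda+O(1).
\label{circulation}
\ee

The second step is to find the angular moments
\be
M_j=\int\chi\,u^j\,\bar z^{\,j-1}z^{-j-1}dA,\qquad j\ge1 .
\ee
By (\ref{master}), $\int\chi|\Res|r^{-1}dA\le C\epsilon\Lambda/r_1\le
C$. Multiply $\Res$ by $\chi\bar u/z$ and integrate. The term
$|u|^2\partial u/z$ gives $M_1+O(1)$, once we replace $|u|^2$ by one
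and integrate by parts. The real part of the other term is
\be
\re\frac{\bar u\,\bar\partial u}z=\frac{\partial_r|u|^2}{4r}
-\frac{\im(\bar u\,\partial_\varphi u)}{2r^2},
\ee
which gives $-\pi q\lambda+O(1)$ by (\ref{circulation}). Next multiply
the identity
\be
u^{j-1}\Res=\frac{\bar\partial(u^j)}j+\frac{\partial(u^{j+1})}{j+1}
\ee
by $\chi\bar z^{\,j}z^{-j-1}$ and integrate by parts. The result is
$M_{j+1}-M_j=O(1)$. Hence, for each fixed $j\ge1$,
\be
\re M_j=\pi q\lambda+O(1).
\label{moments}
\ee

We now transfer this to the wire. Let $\beta=\theta-\varphi-\pi/2$ be
the angle between the wire and the circles $r=\text{const}$, so that
$e^{2i\beta}=Q\bar z/z$. Replacing $u$ by $Q$ in $M_j$ costs
$O(\epsilon\sqrt\Lambda/r_1)$, by Cauchy--Schwarz and (\ref{master}).
Replacing each cross section by its center costs $O(t/r_1)$. The same
replacement gives $t\int\chi r^{-2}d\ell\le\int\chi r^{-2}dA+C$.
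Therefore
\be
\begin{gathered}
t\int\chi\,\frac{\cos2j\beta}{r^2}\,d\ell=\pi q\lambda+O(1),\\
t\int\frac{\chi}{r^2}\,d\ell\le2\pi\lambda+C .
\end{gathered}
\label{wiremoments}
\ee

The last step is to bound $k^2$ by means of a total derivative, in the
spirit of \cite{Chakerian}. Along the wire $\dot r=-\sin\beta$ and
$\dot\beta=k-r^{-1}\cos\beta$. For any smooth $2\pi$-periodic
$f(\beta)$, the inequality $(k-f'/r)^2\ge0$ can then be written as
\be
k^2\ge2\frac d{d\ell}\Big(\frac fr\Big)+\frac{W(\beta)}{r^2},\quad
W=2(f\cos\beta)'-f'^2 .
\label{calibration}
\ee
We choose
\be
f(\beta)=\frac1J\sum_{j=0}^{J-1}\frac{\sin(2j+1)\beta}{2j+1}.
\ee
Then $W=\sum_{j\ge0}W_j\cos2j\beta$ is a finite sum with
$W_0=-1/(2J)$ and $W(0)=1$, so that $\sum_{j\ge1}W_j=1+1/(2J)$.
Multiply (\ref{calibration}) by $t\chi$ and integrate. The total
derivative contributes $O(1)$, by (\ref{area}) and because there are at
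most two ends. Inserting (\ref{wiremoments}) gives (\ref{annulus}).

To add up the annuli, remove from $[\Lambda\rho,1]$ the intervals
$[s/8,8s]$, where $s$ runs over the distances between vortices. At most
$N^2$ intervals remain, with total logarithmic length at least
$(1-\eta)\Lambda-\log\Lambda-C$. For such an interval $(r_1,r_2)$,
every distance is at most $r_1/8$ or at least $8r_2$. The vortices thus
fall into at most $N$ clusters, of total charge $2$. Draw the annulus
$r_1<r<r_2$ around one vortex of each cluster. These annuli are
disjoint and contain no vortices. They are also disjoint from those of
any higher interval $(r_1',r_2')$, since $r_1'\ge64r_2$ and the centers
are at most $r_1'/8$ or at least $8r_2'$ apart. Summing (\ref{annulus})
with $J>N$, and using (\ref{collar}), we obtain
\be
\En\ge\Big(2\pi-\frac{\pi N}J\Big)
\big[(1-\eta)\Lambda-\log\Lambda\big]-C .
\ee
Divide by $\Lambda$ and let first $V\to0$, then $J\to\infty$ and
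finally $\eta\to0$. No constant depends on $t$, and the lower bound in
(\ref{log}) follows.

{\it \bf The spiral ---} All the upper bounds come from one curve. It
has thickness $b$, equal to $t$ in this section and to $2t$ in the
next. Set
\be
R=\frac VP-4b\ge\frac V{2P}\ge4b .
\ee
Put the origin at the center of an inscribed unit disk, with
$\vartheta=0$ pointing to a point where this disk touches the wall.
Thus $h(0)=1$. Let $s_j=R+(j+2)b$ for $0\le j\le n$, where $n$ is the
last index with $s_n<1$. Let $K_j$ be the convex set of points of $D$
at distance at least $s_j$ from the wall. Its support function $h_j$
obeys
\be
1-s_j\le h_j\le h-s_j,\qquad h_{j+1}\le h_j-b .
\ee
In particular $h_j$ attains its minimum, $1-s_j$, at $\vartheta=0$.
For $\vartheta=2\pi(j+\xi)$ with $0\le\xi\le1$ define
\be
H(\vartheta)=h_j(\vartheta)+R+b(1-\xi).
\ee
By the last remark, $H$ is continuous where the turns meet and $H'$
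can only jump upwards there. Consequently
\be
\begin{gathered}
H+H''\ge R,\qquad H\le h-b,\\
H(\vartheta+2\pi)\le H(\vartheta)-b .
\end{gathered}
\label{H}
\ee
The spiral is the curve $z=(H+iH')e^{i\vartheta}$, with the jumps of
$H'$ filled in by straight segments. Its normal is $e^{i\vartheta}$ and
its length element is $(H+H'')d\vartheta$, so $0\le k\le1/R$.

The part $\pi\le\vartheta\le(2n+1)\pi$ is a wire of thickness $b$ in
$D$. To see this, let $\zeta=z+y_1e^{i\vartheta_1}$ lie on a cross
section at $\vartheta_1$, with $|y_1|<b/2$, and consider
\be
F(\vartheta)=H(\vartheta)+y_1-\re(\zeta e^{-i\vartheta}).
\ee
We have $F(\vartheta_1)=0$, $F'(\vartheta_1^-)\le0\le
F'(\vartheta_1^+)$ and $F+F''\ge R-b/2>0$. Variation of constants gives
$F>0$ for $0<|\vartheta-\vartheta_1|\le\pi$. By (\ref{H}), then,
$\re(\zeta e^{-i\vartheta})<h(\vartheta)$ in every direction, so
$\zeta\in D$. Also by (\ref{H}), $F\ge b$ for
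$\vartheta<\vartheta_1-\pi$. Suppose that $\zeta$ had other coordinates
$(\vartheta_2,y_2)$ with $\vartheta_2<\vartheta_1$. Then
$F(\vartheta_2)=y_1-y_2<b$, so $\vartheta_1-\vartheta_2\le\pi$ and
$y_1>y_2$. The same positivity argument at $\vartheta_2$ gives
$y_2>y_1$, a contradiction. Distinct cross sections with the same
$\vartheta$ are parallel and do not meet.

We keep the part $2\pi\le\vartheta\le2\pi n$, including any straight
segments at its ends. Over it $\int H''=h_n'(0^+)-h_0'(0^-)\ge0$. Its
length is thus at least $\int H\,d\vartheta\ge\sum_{j=1}^{n-1}P_j$,
where $P_j=\int_0^{2\pi}h_j\,d\vartheta$ is the perimeter of $K_j$. A
layer of depth $s$ along the inside of a convex curve has area at most
$s$ times its perimeter. This gives $bP_j\ge|K_j|-|K_{j+1}|$, and shows
that the tube covers at least
\be
|K_1|-|K_n|\ge|D|-P(R+4b)=|D|-V .
\ee
We shorten the spiral from its inner end until the empty area is
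exactly $V$. Since it has fewer than $1/b$ turns,
\be
b\int k^2d\ell=b\int k\,d\vartheta\le\frac{2\pi}R\le\frac{4\pi P}V .
\label{up1}
\ee
For a stadium $h_j=h-s_j$ and $h+h''\ge1$. On the $j$th turn we then
have $H+H''\ge R+(n-j)b$, so that
\be
b\int k^2d\ell\le\sum_{j=1}^{n-1}\frac{2\pi b}{R+jb}
\le2\pi\log\frac1R .
\label{up2}
\ee
For the disk $H=1-b-b\vartheta/2\pi$ and $k=1/H$. Here $H$ decreases
from $H_1=1-2b$ to a value $H_2$ fixed by $\pi(H_1^2-H_2^2)=\pi-V$.
Hence
\be
b\int k^2d\ell=2\pi\log\frac{H_1}{H_2}\le\pi\log\frac\pi{V-4\pi b},
\label{up3}
\ee
where $4\pi b\le V/4$. With $b=t$ these are the upper bounds
(\ref{power})--(\ref{disk}) for free ends.

{\it \bf The boundary conditions ---} The lower bounds made no
assumption on the ends of the wire. Only the construction has to be
adapted to the other two cases.

For a closed wire take $b=2t$. Replace the spiral by its two parallel
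curves at distances $\pm t/2$, and join them at each end by a
semicircle of radius $t/2$. The tube of such a cap is a half-disk of
radius $t$ centered at the end of the spiral, and this half-disk is
vacant. Indeed, the distance from one of its interior points to the
spiral first decreases as the spiral is continued past its end. It
exceeds $t$ within half a turn, because half a turn has width at least
$2R$. The point thus lies on a cross section of the continuation, which
we have shown to be disjoint from the part retained.

Each cap adds $2\pi$ to $\En$. The two strands together have
\be
\En=b\int\frac{k^2\,d\ell}{1-k^2t^2/4}
\le b\int k^2d\ell+bt^2\int k^3d\vartheta .
\ee
The last term is at most $C/R$ in general, and at most $Ct^2/R^2\le C$
for a stadium. The caps add length, which we compensate by retracting
the inner end. The bounds (\ref{up1})--(\ref{up3}) then give
(\ref{power})--(\ref{disk}) again.

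Finally consider injection into the disk, as in \cite{Cunha}. For a
thick wire this means that the ends are radial and that their cross
sections are diametrically opposite chords of the wall. Omit the outer
cap and prolong the inner strand back to $\vartheta=\pi$. Since
$H(\vartheta-\pi)=H(\vartheta)+t$, the map $z\mapsto-z$ exchanges the
two ends. Let $\pm z_0$ be the outer corners of their cross sections,
so that the whole tube lies in $|z|\le|z_0|$. Continue each end along
the circle of radius $t/2$ about its corner until the tangent is
radial, which takes less than a quarter turn, and then go straight to
the wall. The parts of these leads within $|z|\le|z_0|$ lie in the
half-disks of radius $t$ about $\pm z_0$ beyond the ends. These are
vacant, by the argument for the caps applied to the parallel spirals
through $\pm z_0$. Each lead adds at most $\pi$ to $\En$, and the
length is adjusted as before. This completes the proof of
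(\ref{power})--(\ref{disk}).

The two laws reflect two kinds of defect. Unless the container is a
stadium, one of the invariants $I_{mj}$ forbids parallel layers, and
the wire has to trade empty area against sharp bends. In a stadium only
point defects are forced. Their elementary charge is a half turn of the
tangent, reminiscent of the semi-vortices conjectured in \cite{Cunha}.
We have not determined the amplitude of the power law, nor the
amplitude between $\pi$ and $2\pi$ for a stadium other than the disk.
The upper bounds concern ground states, which a wire with friction need
not reach. The lower bounds hold for every configuration, however it
was packed.

\end{document}
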